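# Separability and Conservative Extensions in the Unary Negation Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether positive and negative data examples can be separated, in the presence of an ontology, by a formula over a given signature. This problem and the related problem of conservative extensions are decidable for several description logics, but undecidable for the guarded and two-variable fragments of first-order logic. We show that both are decidable for the unary negation fragment. This fragment contains $\mathcal{ALCI}$ and all unions of conjunctive queries, and it bounds neither arities nor the number of variables. Deciding conservative extensions is 3NExpTime-complete, and weak separability is co3NExpTime-complete. Helper symbols make no difference, and separating formulas can be computed. The structures that witness separability have no fixed bound on their treewidth. We therefore replace tree automata by a parity game whose correctness rests on the sparse incomparability lemma and Ramsey's theorem.

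## 1 Introduction

Concept learning, query by example and entity comparison all ask for a formula that tells positive data examples from negative ones. An ontology often provides background knowledge, and only some of its symbols may be suitable for the formula. Jung, Lutz, Pulcini and Wolter (2021) formalized this as *weak separability with signature*. Given a knowledge base (KB), examples and a signature $\Sigma$, one asks for a $\Sigma$-formula that is entailed at every positive example and at no negative one. They linked the problem to *conservative extensions*, where one asks whether new axioms have new consequences in the old vocabulary.

The basic question is for which logics these problems can be decided. With helper concept names, separability is 2ExpTime-complete in $\mathcal{ALC}$ and $\mathcal{ALCI}$ and 3ExpTime-complete in $\mathcal{ALCO}$ (Jung et al. 2021). Conservative extensions are 2ExpTime-complete in $\mathcal{ALC}$, $\mathcal{ALCQI}$ and the two-variable guarded fragment (Ghilardi, Lutz and Wolter 2006; Lutz, Walther and Wolter 2007; Jung et al. 2017). All these logics are limited to unary and binary relations and have forest-shaped models. In contrast, both problems are undecidable in the two-variable fragment FO$^2$ and in the guarded fragment GF, already with three variables. The same holds for the guarded negation fragment GNFO. Jung et al. (2017) ask how far decidability can be pushed.

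In this paper we show that it extends to the *unary negation fragment* (UNFO) of ten Cate and Segoufin (2013). UNFO allows negation only in front of formulas with at most one free variable. It contains $\mathcal{ALCI}$, unions of conjunctive queries, disjunctive existential rules with one frontier variable, and the languages UCQ$^{\mathcal{ALCI}}$ used by Jung et al. (2021) to capture helper symbols. We prove that conservative extensions in UNFO are 3NExpTime-complete and that weak separability with signature is co3NExpTime-complete.

The main obstacle is that separating formulas may use any number of variables. When this number is fixed, there are uniform interpolants in a decidable fixpoint logic. Without a bound they fail to exist, because UNFO can express that a graph is properly 3-coloured (Benedikt, Bourhis and Vanden Boom 2019). In fact, our problem includes containment in the constraint satisfaction logic MMSNP, which is decidable (Feder and Vardi 1998) and 2NExpTime-complete (Bourhis and Lutz 2016). That case involves a single colouring problem and no existential axioms. Jung, Lutz and Marcinkowski (2022) handle existential axioms for a query-based notion of conservativity, but only for frontier-one rules without disjunction. In UNFO, colouring problems and existential axioms depend on each other over unboundedly many rounds.

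We start with an elimination procedure that describes these rounds and yields canonical separating formulas. We next characterize separability by finite *certificates*, which record when each piece of information is eliminated. To turn a certificate into a model, we use the sparse incomparability lemma, as Feder and Vardi do for MMSNP.

We then decide the existence of certificates by a game on the relative order of elimination times. Ramsey's theorem lets us restrict attention to colourings that depend only on this order. We take this idea from work on infinite constraint satisfaction problems (Klin et al. 2015). The winning condition is modelled on conditions for realizing order constraints over the integers (Demri and D'Souza 2007).

We finally prove a matching lower bound. It follows a familiar scheme in which an axiom either detects a defect in an encoding or solves the encoded problem (Ghilardi, Lutz and Wolter 2006; Bourhis and Lutz 2016). Proofs not given in the main text are in the appendix.

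## 2 Preliminaries

Relation symbols have arity at least one. A *signature* is a finite set of relation symbols, and $\mathrm{sig}(X)$ is the set of those occurring in $X$. A structure consists of a non-empty set of elements and a set of facts. A *substructure* is obtained by dropping elements and facts. UNFO is given by the grammar
$$\varphi ::= R(\bar z)\mid z=z'\mid \varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists z\,\varphi\mid\neg\varphi(z),$$
where $\varphi(z)$ has no free variable other than possibly $z$. We use $\top$, $\to$, $\leftrightarrow$ and $\forall$ when the resulting negations can be pushed to such formulas. UNFO$(\Sigma)$ consists of the formulas over $\Sigma$.

Every satisfiable UNFO formula has a finite model, and satisfiability is decidable (ten Cate and Segoufin 2013). The following is a special case of their bisimulation invariance.

**Lemma 1.** *Let $h:\mathfrak B\to\mathfrak A$ be a homomorphism. Assume that every element of $\mathfrak B$ is in the image of a homomorphism $s:\mathfrak A\to\mathfrak B$ with $h\circ s=\mathrm{id}$. Then $\mathfrak B\models\varphi(b)$ iff $\mathfrak A\models\varphi(h(b))$, for all $b$ and all UNFO formulas $\varphi(x)$.*

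Fix a signature of arity at most $n$ and a bound $j$. A *query* is a set of at most $j$ relational atoms, read as a conjunction in which all variables except $x$ are existentially quantified. We identify queries up to renaming of quantified variables. We also view a query as a structure whose elements are $x$ and the variables in its atoms. Queries may be empty or disconnected, and $x$ need not occur in an atom. The *type* of an element is the set of queries that hold at it.

We also need a version with a parameter. In it, each structure has a distinguished element, its *hub*, which homomorphisms and substructures preserve. *Hub queries* may use a second free variable $y$, which always denotes the hub.

In either version, a *colouring* $c$ assigns a set of queries to each element. Its *completion* is obtained by adding a copy of $q$ for each element $a$ and each $q\in c(a)$. In this copy, $x$ is $a$, $y$ is the hub, and all other variables are fresh. The colouring is *consistent* if every query that holds in the completion at an original element $a$ belongs to $c(a)$.

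**Lemma 2.**

1. *If $g:\mathfrak X\to\mathfrak A$ is a homomorphism, then colouring each $z$ by the type of $g(z)$ is consistent. Consistency is inherited by substructures.*
2. *In the version without hub, an inconsistent colouring is inconsistent on a substructure with at most $j$ facts and $nj+1$ elements.*
3. *Let two consistently coloured structures agree on the colours of their common elements. Assume that they share exactly one element or, in the hub version, the hub and at most one further element. Then their union is consistently coloured.*

The *girth* of a structure is the least number of facts on a cycle in its incidence multigraph, which has an edge between a fact and each of its arguments. A fact with a repeated argument thus forms a cycle of length one. We use the sparse incomparability lemma in the following form.

**Lemma 3** (Feder and Vardi 1998, Theorem 5). *For every finite structure $\mathfrak H$ and all $g,e$, there is a finite structure $\hat{\mathfrak H}$ of girth greater than $g$ with a homomorphism to $\mathfrak H$ such that the following holds. If $\hat{\mathfrak H}$ has a homomorphism to a structure with at most $e$ elements, then $\mathfrak H$ has a homomorphism to that structure too.*

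## 3 Weak Separability with Signature

A *KB* $\mathcal K=(\mathcal O,\mathcal D)$ consists of a finite set $\mathcal O$ of UNFO sentences and a finite set $\mathcal D$ of facts over individual names. Distinct names may denote the same element. A *labeled KB* $(\mathcal K,P,N)$ adds non-empty sets $P$ and $N$ of names from $\mathcal D$.

**Definition 1.** A UNFO formula $\varphi(x)$ *separates* $(\mathcal K,P,N)$ if $\mathcal K\models\varphi(a)$ for all $a\in P$ and $\mathcal K\not\models\varphi(b)$ for all $b\in N$. The labeled KB is *$\Sigma$-separable* if there is such a $\varphi$ with $\mathrm{sig}(\varphi)\subseteq\Sigma$. It is *projectively $\Sigma$-separable* if there is one with $\mathrm{sig}(\varphi)\cap\mathrm{sig}(\mathcal K)\subseteq\Sigma$.

In the projective case, helper symbols of any arity are thus allowed.

> PROBLEM: (Projective) UNFO-separability with signature
> INPUT: A labeled KB $(\mathcal K,P,N)$ and a signature $\Sigma\subseteq\mathrm{sig}(\mathcal K)$
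> QUESTION: Is $(\mathcal K,P,N)$ (projectively) $\Sigma$-separable?

UNFO adds separating power even for description logic KBs.

**Example 1.** Let $\mathcal O=\{B\sqsubseteq\forall r.B',\ B'\sqsubseteq\forall r.B,\ B\sqcap B'\sqsubseteq\bot\}$, $\mathcal D=\{B(a),A(b)\}$ and $\Sigma=\{r\}$. Then $\neg r(x,x)$ separates $(\mathcal K,\{a\},\{b\})$. No $\mathcal{ALCI}$-concept over $\Sigma$ and helper names does so. Indeed, the unraveling of any model at $b$ can be coloured alternately with $B$ and $B'$, and its root can then serve as $a$.

We say that $\alpha(x)$ *$\Sigma$-entails* $\beta(x)$, written $\alpha\models_\Sigma\beta$, if every UNFO$(\Sigma)$ consequence $\chi(x)$ of $\beta$ is a consequence of $\alpha$. Two formulas are *$\Sigma$-inseparable* if they $\Sigma$-entail each other. A sentence $\alpha\wedge\beta$ is a *conservative extension* of the sentence $\alpha$ if $\alpha\models_{\mathrm{sig}(\alpha)}\alpha\wedge\beta$.

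For a name $a$, let $\kappa_a(x)$ be the conjunction of $\mathcal O$ and $\mathcal D$ in which $a$ is replaced by $x$ and all other names are existentially quantified. Then $\mathcal K\models\varphi(a)$ iff $\kappa_a\models\varphi$. Since UNFO is closed under conjunction,
$$(\mathcal K,P,N)\text{ is }\Sigma\text{-separable}\quad\text{iff}\quad \kappa_b\not\models_\Sigma\textstyle\bigvee_{a\in P}\kappa_a\ \text{ for all }b\in N.\tag{1}$$

The next example shows that forest models do not suffice.

**Example 2.** Let $\Sigma=\{E\}$. Let $\beta$ say that $e$ unary predicates form a proper colouring of $E$. Let $\alpha$ forbid odd closed walks of length at most $g$, ignoring edge directions. By Erdős (1959), $\alpha$ has a finite model that is not $e$-colourable. The negation of the conjunctive query describing this model shows $\alpha\not\models_\Sigma\beta$. On the other hand, every structure that refutes a $\Sigma$-consequence of $\beta$ has treewidth at least $e$.

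Our main results are as follows.

**Theorem 1.** *Projective and non-projective UNFO-separability with signature coincide and are co3NExpTime-complete. A separating formula can be computed whenever one exists.*

**Theorem 2.** *In UNFO, $\Sigma$-entailment, $\Sigma$-inseparability and conservative extensions are 3NExpTime-complete.*

The lower bounds use only unary and binary relations. In Theorem 1 they hold for singleton $P$ and $N$, and in Theorem 2 they hold when $\alpha$ is a tautology. Decidability extends to signatures with individual names.

**Corollary 1.** *UNFO-separability remains decidable when $\Sigma$ may contain individual names, and these may be used in the ontology and in separating formulas.*

## 4 Model-Theoretic Criteria and Equivalence Results

Fix $\alpha(x)$, $\beta(x)$ and $\Sigma$, and let $n$ be their total size, which also bounds all arities.

We first remove nested negations. Let $\gamma\in\{\alpha,\beta\}$. The signature $\sigma_\gamma$ extends $\Sigma\cup\mathrm{sig}(\gamma)$ by a fresh unary symbol $U_\theta$ for each subformula $\neg\theta$ of $\gamma$. Consider such a $\theta$, or $\gamma$ itself, with its free variable renamed to $x$. Replace each maximal negated subformula $\neg\theta'(z)$ in it by $U_{\theta'}(z)$, or by $\exists z\,U_{\theta'}(z)$ if $\theta'$ is a sentence. The result is positive existential. After eliminating equalities, it is the disjunction of a set $\mathrm{dis}(\theta)$ of queries with at most $n$ atoms.

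A set $t$ of queries is *$\gamma$-correct* if, for all subformulas $\neg\theta$ of $\gamma$,
$$U_\theta(x)\in t\quad\text{iff}\quad t\cap\mathrm{dis}(\theta)=\emptyset.$$
It *accepts* $\gamma$ if it meets $\mathrm{dis}(\gamma)$. A structure is *$\gamma$-correct* if all its types are. By induction on $\theta$, this means that each $U_\theta$ is interpreted as $\neg\theta$. Every structure thus has a $\gamma$-correct expansion, and there $\gamma$ holds exactly at the elements whose type accepts $\gamma$.

Let $T$ be the set of $\beta$-correct sets of $\sigma_\beta$-queries with at most $n$ atoms. For $t\in T$, a *$t$-colouring* of a structure with an element $x$ is a consistent colouring $c$ by members of $T$ with $c(x)=t$. Take a fresh unary symbol $S_t$ for each $t\in T$. If $c$ is a $t$-colouring of a query $q$, then $q^c$ denotes the query consisting of the $\Sigma$-atoms of $q$ and the atoms $S_{c(z)}(z)$ for all elements $z$ of $q$.

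We define UNFO$(\Sigma)$ formulas $S^{k,i}_t(x)$ for $k\ge1$ and $i\ge0$. They say that $t$ survives at $x$ for $i$ rounds of tests with $k$ elements. Put $S_t^{k,0}=\top$. Let $S_t^{k,i+1}$ be the conjunction of $S_t^{k,i}$ and the following formulas.

- **(W)** For each $q\in t$, the disjunction of the queries $q^c$ over all $t$-colourings $c$ of $q$, with each $S_{t'}$ replaced by $S_{t'}^{k,i}$.
- **(C)** For each $\Sigma$-structure $\mathfrak X$ with at most $k$ elements $x,\bar z$, the formula
$$\neg\exists\bar z\,\Big(\bigwedge\mathfrak X\ \wedge\ \bigwedge_c\ \bigvee_{z\in\mathfrak X}\neg S^{k,i}_{c(z)}(z)\Big),$$
where $\bigwedge\mathfrak X$ is the conjunction of the facts of $\mathfrak X$ and $c$ ranges over the $t$-colourings of $\mathfrak X$.

Condition (W) asks for witnesses of the queries in $t$ that use only surviving colours. Condition (C) asks that every small pattern matching at $x$ can be coloured with surviving colours. Let $\chi^{k,i}$ be the disjunction of $S^{k,i}_t$ over all $t\in T$ that accept $\beta$.

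**Theorem 3.** *We have $\beta\models\chi^{k,i}$ for all $k,i$. Moreover, the following conditions are equivalent:*

1. *there is a UNFO formula $\varphi(x)$ with $\mathrm{sig}(\varphi)\cap\mathrm{sig}(\beta)\subseteq\Sigma$, $\beta\models\varphi$ and $\alpha\not\models\varphi$;*
2. *$\alpha\not\models_\Sigma\beta$;*
3. *$\alpha\not\models\chi^{k,i}$ for some $k,i$;*
4. *there are a finite $\mathfrak A$ with $k$ elements, an element $a$, and $i\geq 0$ with $\mathfrak A\models\alpha(a)\wedge\neg\chi^{k,i}(a)$.*

By (1), helper symbols therefore do not help, as could also be derived from Craig interpolation for UNFO. For each negative example of a separable KB, some $\chi^{k,i}$ separates it from $P$. Enumerating these formulas and testing entailment computes a separating formula.

Theorem 3 gives no bound on $k$ or $i$, so we need a second criterion. Put $m=n^2+n+1$ and $\ell=nm+1$. Let $Q$ be the set of hub queries with at most $m$ atoms over $\sigma_\alpha\cup\{S_t\mid t\in T\}$. Let $Q_1\subseteq Q$ consist of those without $y$. Every $q^c$ belongs to $Q_1$.

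Let $I=\mathbb Q\cap[0,1]$. A *label* is a map $v:Q_1\to I$, and a *profile* is a map $\pi:Q\to I$. Intuitively, the value of a query is the time at which it stops holding as the predicates $S_t$ shrink, with $1$ meaning never. We use the following notation:

- $\pi{\downarrow}$ is the restriction of $\pi$ to $Q_1$;
- $v(t)$ and $\pi(t)$ are the values of the query $S_t(x)$;
- $v^\star$ is the profile that maps $q$ to the value under $v$ of $q$ with $y$ replaced by $x$.

A label $v$ is *admissible* if $v(t)>0$ for all $t\in T$, every $\sigma_\alpha$-query has value $0$ or $1$, and those with value $1$ form an $\alpha$-correct set containing the empty query. It is *initial* if, in addition, this set accepts $\alpha$ and $v(t)<1$ for all $t\in T$ that accept $\beta$. A profile $\pi$ is admissible if $\pi{\downarrow}$ is.

A *bag* for an admissible label $v$ is a $\sigma_\alpha$-structure with a hub, at most $m$ facts and at most $\ell$ elements. Each element $z$ carries an admissible profile $\pi_z$, and the hub carries $v^\star$. For every $r\in I$ with $r<1$, the colouring $z\mapsto\{q\in Q\mid\pi_z(q)>r\}$ must be consistent. The bag is *over* a set $\Pi$ if all its non-hub elements carry profiles from $\Pi$.

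Call $t\in T$ *critical* for $v$ if $v(t)<1$ and every $q\in t$ has a $t$-colouring $c$ with $v(q^c)\geq v(t)$. This says that $t$ is eliminated, but not because of (W). There are two kinds of *challenges* at $v$.

- A $\sigma_\alpha$-query $q\in Q_1$ with $v(q)=1$. A bag *answers* it if $q$ holds at its hub.
- A pair $(t,f)$, where $t$ is critical and $f$ maps profiles to $T$. Colour the hub of a bag by $t$ and every other element $z$ by $f(\pi_z)$. The bag *answers* $(t,f)$ if this colouring of its $\Sigma$-reduct is inconsistent, or if $\pi_z(f(\pi_z))<v(t)$ for some non-hub element $z$.

A set $\Pi$ *supports* $v$ if every challenge at $v$ is answered by a bag for $v$ over $\Pi$.

**Definition 2.** A *certificate* is a finite set $\mathcal V$ of admissible labels that contains an initial label, and in which each $v$ is supported by a finite set $\Pi_v$ with $\pi{\downarrow}\in\mathcal V$ for all $\pi\in\Pi_v$.

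**Theorem 4.** *$\alpha\not\models_\Sigma\beta$ iff there is a certificate.*

For the "if" direction, we assemble the bags for each label into a structure that has high girth apart from the hub. High girth prevents new query matches that would violate $\alpha$, while Lemma 3 preserves non-colourability. Cycles through the hub cannot be avoided, which is the reason for using hub queries.

## 5 The Complexity of Weak Separability

The *order type* of a tuple of labels and profiles is the relative order of their values together with $0$ and $1$. Two tuples have the same order type iff an order automorphism of $I$ maps one to the other. These automorphisms preserve all notions used in Definition 2.

The *direction* of a profile $\pi$ from a label $v$ is the order type of $(v,\pi)$. A challenge is *uniform* if it is a query, or a pair $(t,f)$ in which $f(\pi)$ depends only on the direction of $\pi$.

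Two players, Builder and Challenger, play the following game. Builder chooses an initial label. At a label $v$:

1. Challenger chooses a uniform challenge.
2. Builder chooses a bag for $v$ that answers it.
3. Challenger chooses a non-hub element $z$ of the bag, and play continues at $\pi_z{\downarrow}$.

A player who cannot move loses. An *interval* of $v$ is a set $[r,r']$ with $r<r'$ and $r,r'\in\{0,1\}\cup\mathrm{range}(v)$. An infinite play $v_0,v_1,\dots$ is *shrinking* if there are intervals $J_i$ of $v_i$ with $J_0\supseteq J_1\supseteq\cdots$ and infinitely many strict inclusions. Challenger wins the shrinking plays, and Builder wins all other infinite plays.

**Theorem 5.** *There is a certificate iff Builder has a winning strategy.*

We now reduce the game to a finite one. An interval can be named by a pair from $Q_1\cup\{0,1\}$. Inclusions between named intervals of $v$ and of $\pi{\downarrow}$ depend only on the direction of $\pi$. Hence a Büchi automaton with $O(|Q|^2)$ states recognizes the shrinking plays from their sequences of directions. It has an equivalent deterministic parity automaton with $2^{O(|Q|^2\log|Q|)}$ states (Piterman 2007).

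A *state* of the game is the order type of a label together with a state of this automaton. A state and a direction determine the next state. We consider bags up to isomorphism and up to the order type of $v$ together with their profiles. Every move can then be realized from every label of the right order type. The game is thus equivalent to a finite parity game, and the winner has a positional strategy (Emerson and Jutla 1991).

**Upper bounds.** There are exponentially many $\sigma_\beta$-queries with at most $n$ atoms. So $|T|$ and $|Q|$ are at most double exponential in $n$. The numbers of states, directions and bags up to order type are at most triple exponential. All conditions on labels, bags and answers can be checked in double exponential time, since queries have polynomially many variables.

A positional strategy of Challenger consists of one uniform challenge per state and one element per state and bag. It therefore has triple exponential size. We guess it and verify that it wins from all initial labels. This takes polynomial time in the size of the remaining one-player parity game. By Theorems 4 and 5, $\Sigma$-entailment is in 3NExpTime. The other upper bounds in Theorems 1 and 2 follow from the definitions and (1).

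**Lower bounds.** We reduce from tiling a torus of triple exponential side length. Structures assign coordinates of double exponential length to their elements. A sentence $\beta$ guesses one bit position and stores it in a global register. It then states that the coordinates are defective at this position or that the structure is tiled. This sentence has only valid $\Sigma$-consequences iff the torus can be tiled. The construction is in Appendix D.

## 6 Discussion

We have shown that weak separability with signature and conservative extensions are decidable in UNFO. Neither problem thus needs forest models, bounded arity or a bounded number of variables for its decidability. The table compares our results with those cited in the introduction.

| Logic | Projective weak separability with signature | Conservative extensions |
|---|---|---|
| $\mathcal{ALC}$, $\mathcal{ALCI}$ | 2ExpTime | 2ExpTime |
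| **UNFO** | **co3NExpTime** | **3NExpTime** |
| GF, GNFO | undecidable | undecidable |
| FO$^2$ | undecidable | undecidable |

By Theorem 3, a sentence $\alpha$ over $\Sigma$ is a uniform $\Sigma$-interpolant of $\beta$ iff $\beta\models\alpha$ and $\alpha\models_\Sigma\beta$. Recognizing uniform interpolants in UNFO is therefore 3NExpTime-complete as well.

Several questions remain. Our proofs do not cover ontologies with fixpoints, or with individual names outside $\Sigma$. We have also not determined the size of the smallest separating formulas, or whether one can decide that a UNFO sentence has a uniform interpolant.

## References

- Benedikt, M.; Bourhis, P.; and Vanden Boom, M. 2019. Definability and interpolation within decidable fixpoint logics. *Log. Methods Comput. Sci.* 15(3).
- Börger, E.; Grädel, E.; and Gurevich, Y. 1997. *The Classical Decision Problem*. Springer.
- Bourhis, P., and Lutz, C. 2016. Containment in monadic disjunctive Datalog, MMSNP, and expressive description logics. *KR*.
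- ten Cate, B., and Segoufin, L. 2013. Unary negation. *Log. Methods Comput. Sci.* 9(3).
- Demri, S., and D'Souza, D. 2007. An automata-theoretic approach to constraint LTL. *Inf. Comput.* 205(3).
- Emerson, E. A., and Jutla, C. S. 1991. Tree automata, mu-calculus and determinacy. *FOCS*.
- Erdős, P. 1959. Graph theory and probability. *Canad. J. Math.* 11.
- Feder, T., and Vardi, M. Y. 1998. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28(1).
- Ghilardi, S.; Lutz, C.; and Wolter, F. 2006. Did I damage my ontology? A case for conservative extensions in description logics. *KR*.
- Graham, R. L.; Rothschild, B. L.; and Spencer, J. H. 1990. *Ramsey Theory*, 2nd edition. Wiley.
- Jung, J. C.; Lutz, C.; and Marcinkowski, J. 2022. Conservative extensions for existential rules. *KR*.
- Jung, J. C.; Lutz, C.; Martel, M.; Schneider, T.; and Wolter, F. 2017. Conservative extensions in guarded and two-variable fragments. *ICALP*.
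- Jung, J. C.; Lutz, C.; Pulcini, H.; and Wolter, F. 2021. Separating data examples by description logic concepts with restricted signatures. *KR*. arXiv:2107.05285.
- Klin, B.; Kopczyński, E.; Ochremiak, J.; and Toruńczyk, S. 2015. Locally finite constraint satisfaction problems. *LICS*.
- Lutz, C.; Walther, D.; and Wolter, F. 2007. Conservative extensions in expressive description logics. *IJCAI*.
- Piterman, N. 2007. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3).

## A Proofs for Section 2

**Proof of Lemma 1.** We use induction on the nesting depth of negation, treating sentences as formulas with a dummy variable. The formula $\varphi$ is built with $\wedge$, $\vee$ and $\exists$ from atoms, equalities and formulas $\neg\theta(z)$. By the induction hypothesis, $h$ and every $s$ preserve the formulas $\neg\theta(z)$. Hence they preserve $\varphi$. Use $h$ for one direction, and an $s$ with $s(h(b))=b$ for the other. ∎

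**Proof of Lemma 2.** For Point 1, $g$ extends to a homomorphism from the completion to $\mathfrak A$. Also, the completion of a substructure is contained in the completion of the whole structure.

For Point 2, take a match of some $q\notin c(a)$ at $a$ in the completion. Keep $a$, the original facts used by the match with their elements, and the elements at which the used query copies are attached.

For Point 3, let the structures be $\mathfrak A_1$ and $\mathfrak A_2$. Let $w$ be their common element other than the hub, or the hub if there is none. The completion of the union consists of the completion $\mathfrak C_1$ of $\mathfrak A_1$ and a part of the completion of $\mathfrak A_2$. This part shares only $w$ and the hub with $\mathfrak C_1$.

Take a match of $q$ at an element $a$, say of $\mathfrak A_1$. Let $q'$ consist of the atoms of $q$ that are not mapped to facts of $\mathfrak C_1$. In $q'$, rename the variables mapped to the hub to $y$, and the remaining variables mapped to $w$ to $x$. Then $q'$ holds at $w$ in the completion of $\mathfrak A_2$, so $q'\in c(w)$. Hence $\mathfrak C_1$ contains a copy of $q'$ at $w$.

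The other variables of $q'$ are neither free in $q$ nor used in its remaining atoms. We can therefore redirect them to this copy. Thus $q$ holds at $a$ in $\mathfrak C_1$, and $q\in c(a)$. ∎

## B Proofs for Section 3

**Proof of Corollary 1.** Let $C$ be the set of names in $\Sigma$. In $\kappa_a$, keep the names in $C$, and add $x=a$ if $a\in C$. Then (1) still holds. It remains to decide $\alpha\models_\Sigma\beta$ for formulas whose constants are all in $C$.

Consider the finitely many $\Sigma$-formulas $\delta(x)$ that specify:

- all equalities among $C\cup\{x\}$;
- the truth values of all ground $\Sigma$-atoms over $C$;
- whether some element is not named by $C$.

These formulas are in UNFO and cover all cases. So $\alpha\models_\Sigma\beta$ iff $\alpha\wedge\delta\models_\Sigma\beta\wedge\delta$ for every $\delta$. Fix a satisfiable $\delta$, identify the names it declares equal, and substitute a name for $x$ if $x$ is named.

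If all elements are named, then $\delta$ determines the pointed $\Sigma$-reduct up to isomorphism. Entailment then holds iff $\alpha\wedge\delta$ is unsatisfiable or $\beta\wedge\delta$ is satisfiable. This is a finite check.

Otherwise, represent a model of $\delta$ by the structure on its unnamed elements. This structure has a symbol $R_\rho$ for each $R$ and each way $\rho$ of filling some, possibly none but not all, of the arguments of $R$ with names. Translate formulas as follows:

- replace $\exists z\,\varphi$ by $\exists z\,\varphi\vee\bigvee_{c\in C}\varphi[c/z]$, where $z$ now ranges over unnamed elements;
- replace non-ground atoms by $R_\rho$-atoms;
- evaluate ground $\Sigma$-atoms and equalities involving names according to $\delta$;
- for each of $\alpha$ and $\beta$, take the disjunction over all truth values of its remaining ground atoms.

Conversely, a formula over the symbols $R_\rho$ with $R\in\Sigma$ translates back by expanding its atoms and relativizing its quantifiers to $\bigwedge_{c\in C}\neg\,z=c$. Both translations preserve unary negation, and they match the $\Sigma$-consequences on the two sides. So Theorem 2 applies. ∎

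## C Proofs for Section 4

**Proof of Theorem 3.** Let $\mathfrak B$ be $\beta$-correct. We claim that each element $b$ of type $t$ satisfies $S_t^{k,i}$, by induction on $i$. Take a match $g$ at $b$ of a query $q\in t$ as in (W), or of a structure $\mathfrak X$ as in (C). Colour each $z$ by the type of $g(z)$. This is a $t$-colouring by Lemma 2(1), and all its colours survive $i$ rounds by the induction hypothesis. The claim follows, and so $\beta\models\chi^{k,i}$.

The implications $4\Rightarrow3\Rightarrow2\Rightarrow1$ are now immediate. For $1\Rightarrow4$, take a finite $\mathfrak A$ with $\mathfrak A\models\alpha(a)\wedge\neg\varphi(a)$, and let $k$ be its number of elements. Suppose that $\mathfrak A\models\chi^{k,i}(a)$ for all $i$. The extensions of the formulas $S_t^{k,i}$ decrease with $i$, so they stabilize at sets $S_t^\infty$. We have $a\in S^\infty_{t_0}$ for some $t_0$ that accepts $\beta$.

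Put $\Sigma'=\Sigma\cup\mathrm{sig}(\varphi)$, so that $\Sigma'\cap\sigma_\beta=\Sigma$. We build a structure $\mathfrak B$, a colouring $c$ and a map $h:\mathfrak B\to\mathfrak A$ such that $h(b)\in S^\infty_{c(b)}$ for all $b$. Start with an element $b_0$ with $c(b_0)=t_0$ and $h(b_0)=a$. At every element $b$, including those created later, attach the following pieces, each sharing only $b$ with the rest.

- For each $q\in c(b)$, attach a copy of $q$ with $x=b$. Colour it and map it to $\mathfrak A$ as provided by (W) at $h(b)$.
- Attach a copy of the $\Sigma'$-reduct of $\mathfrak A$ in which $b$ plays the role of $h(b)$. Map it identically to $\mathfrak A$, and colour it as provided by (C) for the $\Sigma$-reduct of $\mathfrak A$.

Each query match uses finitely many pieces. By Lemma 2(3), the $\sigma_\beta$-type of each $b$ is thus contained in $c(b)$. The pieces of the first kind give the converse inclusion. So $\mathfrak B$ is $\beta$-correct and $\mathfrak B\models\beta(b_0)$, whence $\mathfrak B\models\varphi(b_0)$.

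The map $h$ is a homomorphism of the $\Sigma'$-reducts, and the pieces of the second kind make Lemma 1 applicable. We obtain $\mathfrak A\models\varphi(a)$, a contradiction. ∎

The proof of Theorem 4 uses the following construction.

**Lemma 4.** *Let a finite set $\Pi$ support $v$. Then there is a finite $\sigma_\alpha$-structure $\mathfrak G$ whose hub carries $v^\star$ and whose other elements $w$ carry profiles $\pi_w\in\Pi$, such that:*

- *(G1) for every $r<1$, colouring each element by the queries of value greater than $r$ is consistent;*
- *(G2) every $\sigma_\alpha$-query $q\in Q_1$ with $v(q)=1$ holds at the hub;*
- *(G3) if $t$ is critical for $v$ and $c$ is a $t$-colouring of the $\Sigma$-reduct of $\mathfrak G$, with the hub as $x$, then $\pi_w(c(w))<v(t)$ for some non-hub element $w$.*

*Proof.* Up to isomorphism there are finitely many bags for $v$ over $\Pi$. There is at least one, since the empty query is a challenge.

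Define a structure $\mathfrak H$ with domain $\Pi$. For each bag $\mathfrak X$ with non-hub elements $z_1,\dots,z_j$, $j\ge1$, it has a relation $R_{\mathfrak X}$ containing the single tuple $(\pi_{z_1},\dots,\pi_{z_j})$. Apply Lemma 3 with $g=m+1$ and $e=|T|$ to obtain $\hat{\mathfrak H}$. If $\Pi$ is empty, omit this step.

Take a new hub. For each fact $R_{\mathfrak X}(w_1,\dots,w_j)$ of $\hat{\mathfrak H}$, place a copy of $\mathfrak X$ on the hub and $w_1,\dots,w_j$. These elements are distinct by the girth condition. The profile of each $w_i$ is its image in $\mathfrak H$, so the copies agree on profiles. Also add one copy of every bag over $\Pi$, on the hub and fresh elements. Let $\mathfrak G$ be the union of all these copies. Then (G2) holds because $\Pi$ supports $v$.

For (G1), take a match of $q\in Q$ at $w$ in the completion. It uses at most $m$ facts. So it lies in the completion of a union of at most $m+1$ bag copies, one of which contains $w$. By the girth condition, these copies can be listed so that each meets the union of the earlier ones in the hub and at most one further element. By Lemma 2(3), their union is consistently coloured. Hence $q$ belongs to the colour of $w$.

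For (G3), suppose that $c$ is a counterexample. Define a structure $\mathfrak T$ with domain $T$. It has the fact $R_{\mathfrak X}(t_1,\dots,t_j)$ if $\pi_{z_i}(t_i)\geq v(t)$ for all $i$ and colouring the hub by $t$ and each $z_i$ by $t_i$ is consistent on the $\Sigma$-reduct of $\mathfrak X$.

Then $c$, extended arbitrarily to isolated elements, is a homomorphism from $\hat{\mathfrak H}$ to $\mathfrak T$. By Lemma 3 there is a homomorphism $f:\mathfrak H\to\mathfrak T$, which we extend arbitrarily to all profiles. No bag over $\Pi$ with a non-hub element answers $(t,f)$. A bag consisting only of the hub does not answer it either, since it has a copy in $\mathfrak G$ on which $c$ is consistent. This contradicts the assumption that $\Pi$ supports $v$. ∎

**Proof of Theorem 4.** "If". Let $\mathcal V$ be a certificate with initial label $v_0$. For each $v\in\mathcal V$, take the structure $\mathfrak G_v$ given by Lemma 4 for $\Pi_v$. Let $k$ bound the number of elements of these structures.

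Build $\mathfrak A$ from an element $a_0$ with label $v_0$. At each element $a$ with label $v_a$, attach a fresh copy of $\mathfrak G_{v_a}$ with hub $a$. Give each new element $w$ the label $\pi_w{\downarrow}$, and continue.

Condition (G1) remains true when restricted to $Q_1$. So Lemma 2(3), in the version without hub, gives:

$(\ast)$ For each $r<1$, the colouring $a\mapsto\{q\in Q_1\mid v_a(q)>r\}$ of $\mathfrak A$ is consistent.

By $(\ast)$ for $r=0$ and by (G2), a $\sigma_\alpha$-query in $Q_1$ holds at $a$ iff its value under $v_a$ is $1$. Hence $\mathfrak A$ is $\alpha$-correct and $\mathfrak A\models\alpha(a_0)$.

Let $0=r_0<\dots<r_M=1$ list $0$, $1$ and all values of labels in $\mathcal V$. We show for all $i<M$, all $t$ and all $a$:
$$\mathfrak A\models S_t^{k,i}(a)\quad\text{implies}\quad v_a(t)>r_i.\tag{2}$$
For $i=0$, this holds by admissibility. Assume (2) for $i$, where $i+1<M$. Expand $\mathfrak A$ by interpreting each $S_t$ as $S_t^{k,i}$. By (2), this expansion is contained in the completion for $(\ast)$ at $r_i$. So every $q\in Q_1$ that holds at $a$ in the expansion has $v_a(q)\ge r_{i+1}$.

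Suppose that $S_t^{k,i+1}(a)$ holds and $v_a(t)\le r_{i+1}$. Then $v_a(t)=r_{i+1}<1$. By (W) and the preceding observation, $t$ is critical for $v_a$. Apply (C) to the $\Sigma$-reduct of the copy of $\mathfrak G_{v_a}$ at $a$. This gives a $t$-colouring $c$ such that each $w$ satisfies $S^{k,i}_{c(w)}$. By (2), $v_w(c(w))\geq r_{i+1}=v_a(t)$ for all $w$, contradicting (G3). This proves (2).

Since $v_0$ is initial, $v_0(t)\le r_{M-1}$ for every $t$ that accepts $\beta$. So (2) yields $\mathfrak A\not\models\chi^{k,M-1}(a_0)$, and Theorem 3 applies.

"Only if". Take a finite $\mathfrak A$ with $k$ elements and an element $a_0$ as in Point 4 of Theorem 3. We may assume that $\mathfrak A$ is $\alpha$-correct. Let *stage $i$* be the expansion of $\mathfrak A$ that interprets each $S_t$ as $S_t^{k,i}$. Choose $M$ such that stages $M$ and $M+1$ coincide.

For elements $a,h$ and $q\in Q$, let $\pi_{a,h}(q)=j/(M+1)$, where $j$ is the number of stages among $0,\dots,M$ in which $q(a,h)$ holds. These stages form an initial segment. So for $r<1$,
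$$\pi_{a,h}(q)>r\quad\text{iff}\quad q(a,h)\text{ holds in stage }\lfloor r(M+1)\rfloor.\tag{3}$$
The label $v_a=\pi_{a,h}{\downarrow}$ does not depend on $h$. It is admissible, $v_{a_0}$ is initial, and $\pi_{h,h}=v_h^\star$. We show that $\Pi_h=\{\pi_{a,h}\mid a\in\mathfrak A\}$ supports $v_h$. The labels $v_a$ then form a certificate.

Let $\mathfrak X$ be a $\sigma_\alpha$-structure within the size bounds for bags. Let $g:\mathfrak X\to\mathfrak A$ be a homomorphism that maps its hub to $h$. By (3) and Lemma 2(1), the profiles $\pi_{g(z),h}$ turn $\mathfrak X$ into a bag for $v_h$ over $\Pi_h$. A query challenge $q$ is thus answered by $q$ itself, with hub $x$.

Now consider a challenge $(t,f)$, and write $v_h(t)=(i+1)/(M+1)$. Then $S_t^{k,i}(h)$ holds and $S_t^{k,i+1}(h)$ fails. Since $t$ is critical, (W) holds at $h$ for this $i$. So (C) fails, for some $\mathfrak X$ and some match $g$ with $g(x)=h$. Put $c(x)=t$, and $c(z)=f(\pi_{g(z),h})$ for $z\neq x$.

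If $c$ is inconsistent, then by Lemma 2(2) it is inconsistent on a substructure with at most $n$ facts and $n^2+1$ elements. Adding $x$ as the hub gives a bag that answers $(t,f)$.

Otherwise, $c$ is a $t$-colouring, so $S^{k,i}_{c(z)}(g(z))$ fails for some $z$. This $z$ is not $x$, and $\pi_{g(z),h}(c(z))\le i/(M+1)<v_h(t)$. The bag with elements $x,z$ and no facts answers $(t,f)$. ∎

## D Proofs for Section 5

**Proof of Theorem 5.** Given a certificate $\mathcal V$, Builder starts at its initial label and answers each challenge at $v$ by a bag over $\Pi_v$. The play stays in $\mathcal V$. It therefore meets only finitely many intervals and is not shrinking.

Conversely, fix a positional winning strategy of Builder in the finite parity game, starting from a label $v_0$ in state $\mu_0$. For each state $\mu$ reachable under it, let $\Delta_\mu$ be the set of directions that the play can take next. Every infinite path from $\mu_0$ that follows these sets is a play according to the strategy, and so is not shrinking.

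A *gap* of $v$ is a minimal interval of $v$. The *$d$-grid* of $v$ consists of the endpoints obtained by dividing each gap into $d$ equal parts. Suppose that $v$ has the order type recorded in $\mu$. Let $\Pi_d(v,\mu)$ be the finite set of profiles with values in the $d$-grid and direction in $\Delta_\mu$.

*Claim 1. For sufficiently large $d$, $\Pi_d(v,\mu)$ supports $v$ for all such $v$ and $\mu$.*

We use the product Ramsey theorem (Graham, Rothschild and Spencer 1990). Fix sizes $j_1,\dots,j_e$, a number $p$ and a number of colours, and let $X_1,\dots,X_e$ be large enough finite sets. The theorem says that every colouring of $\prod_i\binom{X_i}{j_i}$ is constant on $\prod_i\binom{Y_i}{j_i}$ for some $p$-element subsets $Y_i\subseteq X_i$.

Consider a challenge $(t,f)$. A profile of a given direction is determined by the sets of values that it takes strictly inside the gaps of $v$. The direction fixes the sizes of these sets. Apply the theorem once for each direction. For $d$ large enough, independently of $v$ and $f$, we obtain a subset $Y$ of the $d$-grid such that:

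- $Y$ contains $0$, $1$, the values of $v$, and $\ell|Q|$ points strictly inside each gap;
- on profiles with values in $Y$, $f$ depends only on the direction.

Every direction is realized with values in $Y$. So $f$ agrees on these profiles with the map $f'$ of a uniform challenge $(t,f')$.

The strategy answers $(t,f')$ by a bag whose non-hub profiles have directions in $\Delta_\mu$. These profiles use at most $\ell|Q|$ values. An order automorphism that fixes the values of $v$ therefore moves them into $Y$. The moved bag is over $\Pi_d(v,\mu)$ and answers $(t,f')$. Hence it also answers $(t,f)$. For a query challenge, we move the strategy's answer into the grid in the same way. This proves Claim 1.

Fix such a $d$. Call $(v_0,\mu_0)$ *reached*. If $(v,\mu)$ is reached and $\pi\in\Pi_d(v,\mu)$, then $(\pi{\downarrow},\mu')$ is reached, where $\mu'$ is the next state.

*Claim 2. There is a positive lower bound on the lengths of all intervals of reached labels.*

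Take a path $(v_0,\mu_0),\dots,(v_j,\mu_j)$ of reached pairs and an interval $J_j$ of $v_j$. Going backwards, let $J_{i-1}$ be the smallest interval of $v_{i-1}$ that contains $J_i$. The endpoints of $J_i$ lie in the $d$-grid of $v_{i-1}$. So $J_i$ covers at least one of the $d$ parts of each gap contained in $J_{i-1}$. It follows that $|J_i|\geq|J_{i-1}|/d$.

Choose a name for each $J_i$. Let $R$ be the number of pairs consisting of a state and an interval name. Suppose that more than $R$ of the inclusions $J_i\subseteq J_{i-1}$ are strict. Then two strict inclusions end in the same state and the same name. Repeating the directions between them forever gives a shrinking play according to the strategy, which is impossible.

Thus $|J_j|\geq\varepsilon d^{-R}$, where $\varepsilon$ is the length of the shortest gap of $v_0$. This proves Claim 2.

Choose an integer $D>d^{R+1}/\varepsilon$, and round all values down to multiples of $1/D$. Rounding fixes $0$ and $1$. By Claim 2, it is strictly increasing on the $d$-grid of every reached label. On each such grid it therefore agrees with an order automorphism of $I$.

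By Claim 1, the rounded set $\Pi_d(v,\mu)$ supports the rounded label $v$. The restrictions of its profiles are again rounded reached labels. There are only finitely many rounded labels, and the rounded $v_0$ is initial. So the rounded reached labels form a certificate. ∎

**Proof of the lower bounds in Theorems 1 and 2.** We reduce from the following problem. The input consists of $n$ in unary, a finite set of tiles with horizontal and vertical matching relations, and a tile $\tau_0$. Put $L=2^{2^n}$. The question is whether the torus $(\mathbb Z/2^L)^2$ can be tiled with $\tau_0$ at the origin. This is 3NExpTime-hard by Börger, Grädel and Gurevich (1997, Theorem 6.1.2). Their initial row of tiles can be enforced from the origin by using numbered copies of its tiles.

Let $\Sigma$ consist of unary symbols $\mathsf{Orig},\mathsf B,\mathsf A_1,\dots,\mathsf A_n$ and binary symbols $\mathsf E,\mathsf X,\mathsf Y,\mathsf H,\mathsf V$. The following definitions apply to every $\Sigma$-structure.

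- The predicates $\mathsf A_i$ give each element an *address* in $\{0,\dots,2^n-1\}$.
- A *position* is a number $p<L$, written with $2^n$ bits. Put $p^+=p+1\bmod L$.
- An element *codes* $p$ if each of its $\mathsf E$-successors satisfies $\mathsf B$ exactly when the bit of $p$ at that successor's address is $1$.
- The coordinate $\xi(u)<2^L$ has bit $p$ equal to $1$ iff some $\mathsf X$-successor of $u$ codes $p$. The coordinate $\eta(u)$ is defined in the same way using $\mathsf Y$.

For fixed $p$, bit $p$ of $\xi(u)$ and of $\eta(u)$ is definable in UNFO$(\Sigma)$.

For numbers $s,s'<2^L$, we have $s'=s+1\bmod 2^L$ iff the following *increment test* holds at every $p$: the bits $p^+$ of $s$ and $s'$ differ exactly when $p^+=0$, or bit $p$ is $1$ in $s$ and $0$ in $s'$.

A *defect at $p$* is one of the following:

- an element $u$ in $\mathsf{Orig}$ such that bit $p$ of $\xi(u)$ or of $\eta(u)$ is $1$;
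- a fact $\mathsf H(u,u')$ such that $\eta(u)$ and $\eta(u')$ differ in bit $p$, or $\xi(u),\xi(u')$ fail the increment test at $p$;
- a fact $\mathsf V(u,u')$ with the same property, with $\xi$ and $\eta$ exchanged.

The existence of a defect at $p$ is expressed by a UNFO$(\Sigma)$ sentence $\mathrm{def}_p$. If there are no defects, then $(\xi,\eta)$ is a homomorphism to the torus with respect to $\mathsf H$, $\mathsf V$ and $\mathsf{Orig}$.

We define $\beta=\mathrm{Reg}\wedge(\mathrm{Def}\vee\mathrm{Til})$, using fresh unary symbols. The sentence $\mathrm{Reg}$ uses $\mathsf R,\mathsf A'_1,\dots,\mathsf A'_n,\mathsf B^0,\mathsf B^1$, with addresses now given by the $\mathsf A'_i$. It states the following.

1. $\mathsf R$ is non-empty, and for each element of $\mathsf R$ there is one with the next address modulo $2^n$.
2. Elements of $\mathsf R$ with the same address agree on $\mathsf B^0$ and on $\mathsf B^1$. These two predicates thus describe positions $p_0$ and $p_1$.
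3. $p_1=p_0^+$. This is expressed by applying the analogous increment test to all pairs of elements of $\mathsf R$ with consecutive addresses modulo $2^n$.

Each condition consists of a quantifier prefix $\exists$, $\forall\exists$ or $\neg\exists\exists$ followed by a polynomial-size Boolean combination of unary atoms. So $\mathrm{Reg}$ is in UNFO.

In a model of $\mathrm{Reg}$, bit $p_j$ of $\xi(u)$ is defined by
$$\exists e\,\Big(\mathsf X(u,e)\wedge\neg\exists e'\exists z\,\big(\mathsf E(e,e')\wedge\mathsf R(z)\wedge\textstyle\bigwedge_i(\mathsf A_i(e')\leftrightarrow\mathsf A_i'(z))\wedge(\mathsf B(e')\leftrightarrow\neg\mathsf B^j(z))\big)\Big),$$
and similarly for $\eta$. Also, $p_1=0$ is expressed by $\neg\exists z\,(\mathsf R(z)\wedge\mathsf B^1(z))$. Using these formulas, we obtain a polynomial-size sentence $\mathrm{Def}$ that is equivalent to $\mathrm{def}_{p_0}$ in models of $\mathrm{Reg}$.

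Finally, $\mathrm{Til}$ uses one predicate per tile. It says that each element has exactly one tile, that tiles match along $\mathsf H$ and $\mathsf V$, and that elements of $\mathsf{Orig}$ have the tile $\tau_0$.

*(a) If there is a tiling, then for every $\Sigma$-structure, the disjoint union of $2^n$ copies of it has an expansion to a model of $\beta$.*

The union has enough elements to satisfy $\mathrm{Reg}$ with any $p_0$. If it has a defect at $p$, choose $p_0=p$. Otherwise choose any $p_0$, and give each $u$ the tile at $(\xi(u),\eta(u))$.

*(b) If there is no tiling, then there is a satisfiable UNFO$(\Sigma)$ sentence $\psi$ with $\beta\models\neg\psi$.*

Let $\psi$ be the conjunction of all $\neg\mathrm{def}_p$ and the Boolean conjunctive query that describes the torus with $\mathsf H$, $\mathsf V$ and $\mathsf{Orig}$. To satisfy $\psi$, take the torus. For each $1$-bit $p$ of a coordinate of a cell, give that cell an $\mathsf X$- or $\mathsf Y$-successor with $2^n$ $\mathsf E$-successors that spell out $p$. In a model of $\beta\wedge\psi$, $\mathrm{Def}$ would fail and so $\mathrm{Til}$ would hold. A match of the torus query would then yield a tiling.

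By (a) and Lemma 1, every UNFO$(\Sigma)$ consequence of $\beta$ is valid if there is a tiling. By (b), some such consequence is not valid otherwise. Let $\alpha$ be a tautology with signature $\Sigma$. Then the existence of a tiling is equivalent to each of the following: $\alpha\models_\Sigma\beta$; $\alpha$ and $\beta$ are $\Sigma$-inseparable; $\alpha\wedge\beta$ is a conservative extension of $\alpha$. This completes the proof of Theorem 2.

For Theorem 1, take fresh unary symbols $\mathsf G,\mathsf G',\mathsf M$, and let
$$\mathcal O=\{(\exists z\,(\mathsf G(z)\wedge\mathsf M(z)))\to\beta\},\qquad\mathcal D=\{\mathsf G(a),\mathsf G'(b)\},\qquad\Sigma'=\Sigma\cup\{\mathsf M\}.$$

If there is no tiling, then $\mathsf M(x)\to\neg\psi$ separates $(\mathcal K,\{a\},\{b\})$. It is entailed at $a$ by (b). It fails at $b$ in the model of $\psi$ above, with $a\neq b$, $\mathsf G=\{a\}$ and $\mathsf M=\mathsf G'=\{b\}$.

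If there is a tiling, let $\varphi(x)$ be any UNFO$(\Sigma')$ formula that fails at $b$ in some model $\mathfrak A$ of $\mathcal K$. Take $2^n$ copies of the $\Sigma'$-reduct of $\mathfrak A$, and expand their union to a model of $\beta$ by (a). Make $\mathsf G$ and $\mathsf G'$ true everywhere, and interpret both $a$ and $b$ as a copy of $b^{\mathfrak A}$. This is a model of $\mathcal K$, and $\varphi$ fails at $a$ by Lemma 1.

Hence $(\mathcal K,\{a\},\{b\})$ is $\Sigma'$-separable iff there is no tiling. ∎
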